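# The diagram formula by the distributive law

Claude

*Autonomous unpublished manuscript*

## A short proof for vector valued random spectral measures

**Abstract.** Major constructed multiple Wiener–Itô integrals with respect to the correlated coordinates of a vector valued random spectral measure and established a diagram formula for their products. We give a short, complete proof of the construction and of the formula. The one change to Itô's procedure is that a cell may be used twice, provided the product of its two increments is centred. The usual orthogonality argument still applies, and the diagram formula becomes the expansion of a finite product $\prod_e(u_e+c_e)$. In a separate section we give a short proof of the multivariate non-central limit theorem announced in Major's paper.

## 1. Introduction

The main theorem proved in Major's paper [9] is its Theorem 6.1, the diagram formula. It expresses the product of two multiple Wiener–Itô integrals as a sum of such integrals, one for each partial matching of their variables.

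### Known proofs

There are three standard approaches.

1. **Discretisation with error estimates** (Itô [6], Dobrushin [4], Major [8, 9]). One takes cells of mass at most $\varepsilon$ and shows that two error terms per diagram tend to zero. For vector valued spectral measures, [9] sketches this argument and refers to [8] for the estimates. The version in [13, §1.1.2] makes the estimate when one factor has order one, and continues by induction with an identity for symmetrised contractions.

2. **Wick calculus** (Janson [7, Chapters 3 and 7]; see [1] for the variant with exponentials and polarisation). One introduces Wick products or Hermite polynomials of every order, proves their multiplication and covariance formulas, and identifies them with Itô's off-diagonal integrals.

3. **Stochastic calculus.** Shigekawa [14] uses Itô's formula and induction. Nourdin and Peccati [12, Theorem 2.7.10] and Üstünel [17] use the Leibniz rule for Malliavin derivatives.

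The last two approaches give the shortest proofs I know, once the relevant calculus has been built. They can be transferred to Major's setting by mapping kernels into tensor powers of the underlying Gaussian Hilbert space.

### What is new

The theorems below are Major's. The contribution is the proof in Section 3, which I have not found in the literature.

It rests on one observation: *in a product of two off-diagonal step functions, each cell occurs at most twice.* We therefore define the integral from the start on step functions that use each cell at most twice. One second moment bound then both constructs the integral and evaluates it on every kernel that the diagram formula produces from off-diagonal step functions. What remains is the distributive law.

Unlike approach 1, the proof has no small cells, error terms, induction or symmetrisation. Unlike approaches 2 and 3, it needs no auxiliary calculus: the only renormalised expression in it is $\xi\eta-E\xi\eta$. The existence of the integral is proved along the way, and its covariance formula comes out as a corollary. Only basic measure theory and the properties (Z1)–(Z3) below are used.

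Some ingredients are classical. Centring $\xi\eta$ is the simplest case of Wick ordering, orthogonality through independent cells is Itô's idea, and the Cauchy–Schwarz argument in Step 4 is Major's.

The introduction of [9] also states a limit theorem, Theorem 1.2, whose proof is deferred to [10, 11]. We prove it in Section 5. Sections 2–4 do not depend on that section.

## 2. Setting and statement

### Random spectral measures

Let $\Lambda$ be $\mathbb R^\nu$ or the torus $[-\pi,\pi)^\nu$. All subsets of $\Lambda$ below are bounded and Borel. As in [9, §§5–6], we are given a non-atomic matrix valued spectral measure
$$G_{jl}(dx)=g_{jl}(x)\,\mu(dx),\qquad 1\le j,l\le d.$$
Here $\mu$ is $\sigma$-finite and has no atoms, the matrix $g(x)$ is positive semidefinite and locally integrable, and $G_{jl}(-A)=\overline{G_{jl}(A)}$. In particular, $G_j:=G_{jj}$ is a positive even measure.

We are also given a corresponding random spectral measure. This is a family of centred complex random variables $Z_j(A)$, additive in $A$, with jointly Gaussian real and imaginary parts, such that
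$$Z_j(-A)=\overline{Z_j(A)},\qquad EZ_j(A)\overline{Z_l(A')}=G_{jl}(A\cap A').$$
Three properties follow at once.

- **(Z1)** $EZ_j(A)Z_l(A')=G_{jl}(A\cap(-A'))$.
- **(Z2)** The restrictions of $Z$ to disjoint symmetric sets are independent, because their real and imaginary parts are uncorrelated.
- **(Z3)** $E|Z_j(A)|^4\le 3G_j(A)^2$, by the triangle inequality in $L^2(P)$ applied to $(\operatorname{Re}Z_j(A))^2+(\operatorname{Im}Z_j(A))^2$.

### The integral

For a word $\mathbf j=(j_1,\dots,j_n)$ with letters in $\{1,\dots,d\}$, put
$$\mathcal L_{\mathbf j}=L^2(G_{j_1}\otimes\dots\otimes G_{j_n}),\qquad \mathcal K_{\mathbf j}=\{f\in\mathcal L_{\mathbf j}:f^*=f\},\qquad f^*(x)=\overline{f(-x)}.$$

A *regular system* is a finite family of disjoint nonempty sets $\Delta_1,-\Delta_1,\dots,\Delta_q,-\Delta_q$, called *cells*. Finitely many regular systems have a common refinement, namely the atoms of the ring generated by all their cells. Indeed, reflection permutes these atoms, and it fixes none because each atom lies in a cell.

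A *box* is a product $B=A_1\times\dots\times A_n$ of cells of one regular system. Indices $a\ne b$ are *partners* if $A_a=\pm A_b$. A box without partners is *simple*. A *simple function* is a linear combination of indicators of simple boxes.

The multiple Wiener–Itô integral is the continuous linear map $I=I_{\mathbf j}:\mathcal L_{\mathbf j}\to L^2(P)$ such that
$$I(1_B)=Z_{j_1}(A_1)\cdots Z_{j_n}(A_n)\qquad\text{for every simple box }B.\tag{1}$$
Major's integral is its restriction to $\mathcal K_{\mathbf j}$. For $n=0$, kernels are constants and $I(c)=c$.

### Diagrams

Fix $j_1,\dots,j_{n+m}$, and let $h_1\in\mathcal L_{(j_1,\dots,j_n)}$ and $h_2\in\mathcal L_{(j_{n+1},\dots,j_{n+m})}$. A *diagram* $\gamma$ is a set of disjoint pairs $(a,b)$ with $1\le a\le n<b\le n+m$. An index in no pair is *free*. Let $\mathbf j_\gamma$ be the word formed by the letters $j_a$ with $a$ free, in their natural order. Define a function of the free variables by
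$$h_\gamma=\int h_1(x_1,\dots,x_n)\,h_2(x_{n+1},\dots,x_{n+m})\Big|_{x_b=-x_a,\ (a,b)\in\gamma}\ \prod_{(a,b)\in\gamma}G_{j_aj_b}(dx_a).\tag{2}$$

In (2), each variable stays in the slot of its own index, as in the proof and the Corollary of Theorem 6.1 in [9]. Display (6.12) there lists the free arguments first and must be read with this convention.

**Theorem 1** (Major [9, §5 and Theorem 6.1]). *The integrals $I_{\mathbf j}$ exist and are uniquely determined by (1). Moreover:*

**(A)** *For every diagram $\gamma$, we have $h_\gamma\in\mathcal L_{\mathbf j_\gamma}$ and $\|h_\gamma\|\le\|h_1\|\,\|h_2\|$. If $h_1^*=h_1$ and $h_2^*=h_2$, then $h_\gamma\in\mathcal K_{\mathbf j_\gamma}$.*

**(B)** *Almost surely,*
$$I(h_1)\,I(h_2)=\sum_\gamma I_{\mathbf j_\gamma}(h_\gamma).$$

## 3. Proof of Theorem 1

### Step 1. Allow each cell twice

Call a box *tame* if each index has at most one partner. For a tame box $B=A_1\times\dots\times A_n$, write $\xi_a=Z_{j_a}(A_a)$ and set
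$$J(1_B)=\prod_{a\text{ without partner}}\xi_a\ \prod_{\{a,b\}\text{ partners}}\bigl(\xi_a\xi_b-E\xi_a\xi_b\bigr).\tag{3}$$

This expression is additive under refinement of the regular system. Refinement creates no new partners, so all sub-boxes of $B$ are tame. With the pairing of $B$ held fixed, the right side of (3) is additive in each $A_a$. If two indices cease to be partners in a sub-box, their expectation term vanishes by (Z1). Hence the term belonging to each sub-box is exactly its own expression (3).

Distinct boxes of one system are disjoint. Passing to common refinements therefore shows that $J$ extends to a linear map on the span $\mathcal T$ of the indicators of tame boxes.

### Step 2. $J$ is bounded

By (Z2), $J(1_B)$ is a product of independent centred factors, one for each pair of cells $\{\Delta,-\Delta\}$ that $B$ uses. By Cauchy–Schwarz and (Z3),
$$E|\xi_a\xi_b-E\xi_a\xi_b|^2\le E|\xi_a\xi_b|^2\le 3\,G_{j_a}(A_a)\,G_{j_b}(A_b).$$
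Thus $E|J(1_B)|^2\le 3^{n/2}\|1_B\|^2$.

Let $f=\sum_B f_B1_B$, summed over the tame boxes of one system. Group the boxes according to the set of pairs $\{\Delta,-\Delta\}$ they use. A group contains at most $(2n)^n$ boxes. If $B$ and $B'$ lie in different groups, some pair is used by only one of them. The corresponding factor of $J(1_B)\overline{J(1_{B'})}$ is centred and independent of the others, so $J(1_B)$ and $J(1_{B'})$ are orthogonal. Cauchy–Schwarz within each group gives
$$E|J(f)|^2\le(2n)^n\sum_B|f_B|^2\,E|J(1_B)|^2\le(4n)^n\|f\|^2.\tag{4}$$

### Step 3. Simple functions are dense

A product of nonempty sets $A_1,\dots,A_n$ is a simple box exactly when the $2n$ sets $\pm A_a$ are disjoint. So every nonempty product set inside a simple box is again a simple box. It follows that a function orthogonal to all simple functions vanishes almost everywhere on each simple box.

Since the $G_j$ have no atoms, the $2n$ points $\pm x_1,\dots,\pm x_n$ are distinct for almost every $x$. Every such $x$ lies in a simple box whose sides belong to a fixed countable base of $\Lambda$. Hence the function vanishes almost everywhere, and simple functions are dense in $\mathcal L_{\mathbf j}$. Applying $f\mapsto(f+f^*)/2$ gives the same statement in $\mathcal K_{\mathbf j}$.

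By (4), $J$ extends continuously to $\mathcal L_{\mathbf j}$. The extension satisfies (1), and by density it is the only continuous linear map that does. Thus $I$ exists, is unique, and
$$I=J\quad\text{on }\mathcal T.\tag{5}$$

### Step 4. Proof of (A)

Write $x$ and $x'$ for the free variables of $h_1$ and $h_2$, and $y$ for the integration variables, suppressing the order of the arguments. Positive semidefiniteness gives $|g_{jl}|^2\le g_{jj}g_{ll}$. By Cauchy–Schwarz and the evenness of the $G_j$,
$$\Bigl(\int|h_1(x,y)h_2(x',-y)|\prod_{(a,b)\in\gamma}|G_{j_aj_b}|(dy_a)\Bigr)^2\le\int|h_1(x,y)|^2\prod_{(a,b)\in\gamma}G_{j_a}(dy_a)\cdot\int|h_2(x',y)|^2\prod_{(a,b)\in\gamma}G_{j_b}(dy_a).$$
Integrating in $x$ and $x'$ shows that (2) converges absolutely almost everywhere and that $\|h_\gamma\|\le\|h_1\|\|h_2\|$.

If $h_1^*=h_1$ and $h_2^*=h_2$, the substitution $y\mapsto-y$ and the identity $G_{jl}(-A)=\overline{G_{jl}(A)}$ give $h_\gamma^*=h_\gamma$.

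### Step 5. Proof of (B)

By (A) and the continuity of $I$, both sides of (B) are continuous bilinear maps of $(h_1,h_2)$ into $L^1(P)$. By Step 3 and common refinement, we may assume that $h_1$ and $h_2$ are the indicators of simple boxes $A_1\times\dots\times A_n$ and $A_{n+1}\times\dots\times A_{n+m}$ of the same system.

Then $A_1\times\dots\times A_{n+m}$ is tame, and its pairs of partners form a diagram $\gamma_0$. Put $\xi_a=Z_{j_a}(A_a)$ and
$$c_{ab}=E\xi_a\xi_b=G_{j_aj_b}(A_a\cap(-A_b)).$$
By (2),
$$h_\gamma=\Bigl(\prod_{(a,b)\in\gamma}c_{ab}\Bigr)1_{B_\gamma},\qquad B_\gamma=\prod_{a\text{ free in }\gamma}A_a.$$
This vanishes unless $\gamma\subset\gamma_0$. If $\gamma\subset\gamma_0$, then $B_\gamma$ is tame and its pairs of partners are $\gamma_0\setminus\gamma$. The distributive law and (5) now give
$$\begin{aligned}
I(h_1)I(h_2)&=\prod_{a\text{ free in }\gamma_0}\xi_a\ \prod_{(a,b)\in\gamma_0}\bigl[(\xi_a\xi_b-c_{ab})+c_{ab}\bigr]\\
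&=\sum_{\gamma\subset\gamma_0}\Bigl(\prod_{(a,b)\in\gamma}c_{ab}\Bigr)J(1_{B_\gamma})=\sum_\gamma I(h_\gamma).\qquad\blacksquare
\end{aligned}$$

## 4. The moment formulas

Formulas (5.2)–(5.6) of [9], which are proved separately there, now follow at once.

**Corollary 2.** *We have $\overline{I(f)}=I(f^*)$, so $I$ is real on $\mathcal K_{\mathbf j}$. Integrals of different orders are orthogonal. For words $\mathbf j,\mathbf l$ of length $n$,*
$$E\,I_{\mathbf j}(f)\overline{I_{\mathbf l}(h)}=\sum_{\pi\in\mathfrak S_n}\int f(x_1,\dots,x_n)\,\overline{h(x_{\pi(1)},\dots,x_{\pi(n)})}\prod_{a=1}^nG_{j_a\,l_{\pi^{-1}(a)}}(dx_a),$$
*and $E|I_{\mathbf j}(f)|^2\le n!\,\|f\|^2$.*

*Proof.* The identities $\overline{I(f)}=I(f^*)$ and, in positive order, $EI(f)=0$ hold for simple boxes, hence for all kernels. Take expectations in (B) with $h_1=f$ and $h_2=h^*$. Only diagrams without free indices contribute. There are none if the orders differ. Otherwise there is one for each permutation, and by (A) each contributes at most $\|f\|\|h\|$ in absolute value. ∎

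## 5. The non-central limit theorem

Let $X(p)$, $p\in\mathbb Z^\nu$, be a centred stationary Gaussian field with values in $\mathbb R^d$. Let $G$ now denote its positive semidefinite spectral measure on $[-\pi,\pi)^\nu$, so that
$$r_{jl}(p)=EX_j(0)X_l(p)=\int e^{i(p,x)}G_{jl}(dx).$$
Fix $k\ge1$ and $0<\alpha<\nu/k$. Assume that $r(0)$ is the identity matrix and that
$$r(p)=\bigl(\omega(p/|p|)+o(1)\bigr)|p|^{-\alpha}L(|p|)\qquad(|p|\to\infty),$$
where $\omega$ is a continuous real matrix function on the unit sphere and $L$ is slowly varying.

For a nondecreasing word $\mathbf j$ of length $k$ in which the letter $l$ occurs $k_l$ times, put $H_{\mathbf j}(z)=\prod_lH_{k_l}(z_l)$, where the $H_q$ are the monic Hermite polynomials. Let $H=\sum_{\mathbf j}c_{\mathbf j}H_{\mathbf j}$ with real coefficients. With $T=[0,1)^\nu$, define
$$S_N=\frac{\sum_{p\in\{0,\dots,N-1\}^\nu}H(X(p))}{N^{\nu-k\alpha/2}L(N)^{k/2}},\qquad K(x_1,\dots,x_k)=\int_Te^{i(t,x_1+\dots+x_k)}\,dt.$$

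**Theorem 3** (Major; stated in [9, Theorem 1.2], proved in [11]). *The measures $G^{(N)}(A)=N^\alpha L(N)^{-1}G(A/N)$ converge vaguely to a non-atomic spectral measure $G^0$ on $\mathbb R^\nu$ with $G^0(\lambda A)=\lambda^\alpha G^0(A)$ for $\lambda>0$. For the kernel spaces and integrals corresponding to $G^0$, we have $K\in\mathcal K_{\mathbf j}$ for every $\mathbf j$, and $S_N$ converges in distribution to*
$$S_0=\sum_{\mathbf j}c_{\mathbf j}I_{\mathbf j}(K).$$

The scalar case is due to Dobrushin and Major [5]; see also Taqqu [16]. Major's theorem corrects a statement of Arcones [2]. The proof in [10, 11] uses a convergence theorem for integrals with respect to varying random spectral measures.

We instead replace the field by its block averages, following the classical idea of regularising Wick powers [15]. A single application of Hölder's inequality then controls both the approximation error and the existence of $S_0$.

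We quote two standard facts about slowly varying functions [3, Theorems 1.2.1 and 1.5.6].

- As $u\to\infty$, $L(\lambda u)/L(u)\to1$ locally uniformly in $\lambda>0$.
- Potter's bound: for each $\delta>0$, $L(u)/L(v)\le2\max(u/v,v/u)^\delta$ for all large $u,v$.

### 5.1. Wick products

We recall the standard facts that we need, with their proofs. For a centred real Gaussian variable $\xi$, let $\mathcal E(\xi)=\exp(\xi-E\xi^2/2)$. For centred jointly Gaussian $\xi_1,\dots,\xi_k$, let ${:}\xi_1\cdots\xi_k{:}$ be the coefficient of $t_1\cdots t_k$ in $\mathcal E(\sum_at_a\xi_a)$. It is multilinear, and it is a fixed polynomial in the $\xi_a$ and their covariances.

The generating function of the Hermite polynomials gives $H_{\mathbf j}(X(p))={:}X_{j_1}(p)\cdots X_{j_k}(p){:}$. Comparing coefficients in $E\,\mathcal E(\xi)\mathcal E(\eta)=e^{E\xi\eta}$ gives
$$E\bigl[{:}\xi_1\cdots\xi_k{:}\ {:}\eta_1\cdots\eta_k{:}\bigr]=\sum_{\pi\in\mathfrak S_k}\prod_aE\xi_a\eta_{\pi(a)}.\tag{6}$$
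Differentiating in $t_k$ gives
$${:}\xi_1\cdots\xi_{k-1}{:}\ \xi_k={:}\xi_1\cdots\xi_k{:}+\sum_{a<k}E(\xi_a\xi_k)\ {:}\prod_{b<k,\ b\ne a}\xi_b{:}\,.$$
Theorem 1 with $m=1$ gives the same recursion for integrals of tensor products. By induction, for $u_a\in\mathcal K_{j_a}$,
$$I_{\mathbf j}(u_1\otimes\dots\otimes u_k)={:}I_{j_1}(u_1)\cdots I_{j_k}(u_k){:}\,.\tag{7}$$

### 5.2. The rescaled covariance

Put $\rho_N(p)=N^\alpha r(p)/L(N)$ and $R(t)=\omega(t/|t|)|t|^{-\alpha}$. Fix $\beta$ with $\alpha<\beta<\min(2\alpha,\nu/k)$. Potter's bound with $\delta=\beta-\alpha$ gives, for large $N$ and all $p$,
$$|\rho_N(p)|\le C\bigl(1+N^\beta(1+|p|)^{-\beta}\bigr).$$
For bounded $p$ this uses only $N^\alpha/L(N)\le CN^\beta$. Consequently, if $t\ne0$ and $p_N\in\mathbb Z^\nu$ satisfy $|p_N-Nt|\le\sqrt\nu$, then
$$\rho_N(p_N)\to R(t),\qquad|\rho_N(p_N)|\le C'(1+|t|^{-\beta}).\tag{8}$$

### 5.3. The limiting spectral measure

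Write $\hat\varphi(x)=\int e^{i(t,x)}\varphi(t)\,dt$. Let $\varphi$ be a Schwartz function with $\hat\varphi\in C_c^\infty$. For large $N$, the Fourier series of $\hat\varphi$ on $[-N\pi,N\pi)^\nu$ is $N^{-\nu}\sum_p\varphi(p/N)e^{i(p,x)/N}$. Integrating it termwise and using (8) and dominated convergence, we get
$$\int\hat\varphi\,dG^{(N)}=\int\varphi(\lfloor Nt\rfloor/N)\,\rho_N(\lfloor Nt\rfloor)\,dt\longrightarrow\int\varphi R\,dt.$$

For each row vector $v\in\mathbb C^d$, the positive measures $vG^{(N)}v^*$ thus converge on $C_c^\infty$. They are therefore locally bounded and converge vaguely. By polarisation, $G^{(N)}$ converges vaguely to a positive semidefinite matrix valued measure $G^0$, which is determined by
$$\int\hat\varphi\,dG^0=\int\varphi R\,dt\qquad(\hat\varphi\in C_c^\infty).\tag{9}$$

Since $R$ is real and homogeneous of degree $-\alpha$, (9) gives $G^0(-A)=\overline{G^0(A)}$ and $G^0(\lambda A)=\lambda^\alpha G^0(A)$. Homogeneity excludes an atom at $0$, and an atom elsewhere would produce uncountably many. So Theorem 1 applies to $G^0$, with $\mu=\operatorname{tr}G^0$.

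We next show that, for cubes $Q$ and $Q'$,
$$\hat1_Q\in L^2(G^0_j),\qquad\int\hat1_Q\,\overline{\hat1_{Q'}}\,dG^0_{jl}=\int_Q\int_{Q'}R_{jl}(s-t)\,dt\,ds.\tag{10}$$
The function $\psi(t)=|Q\cap(Q'+t)|$ is continuous with compact support, and $\hat\psi=\hat1_Q\overline{\hat1_{Q'}}$. Choose $0\le\chi\in C_c^\infty$ with $\chi(0)=1$, and apply (9) to $\hat\varphi_\varepsilon(x)=\hat\psi(x)\chi(\varepsilon x)$.

As $\varepsilon\to0$, we have $\varphi_\varepsilon\to\psi$ in $L^1$ and uniformly. Since $R\in L^1+L^\infty$, the right side of (9) tends to $\int\psi R$, which is the right side of (10). Fatou's lemma with $Q=Q'$ and $j=l$ proves the first assertion of (10). Dominated convergence, justified by Cauchy–Schwarz as in Step 4, proves the second.

### 5.4. Block averages

For a centred Gaussian step field $Y$ on $T$, put
$$F_{\mathbf j}(Y)=\int_T{:}Y_{j_1}(t)\cdots Y_{j_k}(t){:}\,dt,\qquad F=\sum_{\mathbf j}c_{\mathbf j}F_{\mathbf j}.$$
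Let $Y^N(t)=(N^\alpha/L(N))^{1/2}X(-\lfloor Nt\rfloor)$. The reflection of a lattice cube is a translate of it, so $F(Y^N)$ has the law of $S_N$.

The covariance of $Y^N$ is $R^N(s,t)=\rho_N(\lfloor Ns\rfloor-\lfloor Nt\rfloor)$. Since $k\beta<\nu$, (8) shows that $R^N$ converges to $R^\infty(s,t):=R(s-t)$ in $L^k(T^2)$.

Partition $T$ into cubes of side $1/M$, and let $P_M$ be the operator of averaging over these cubes. Let $P_\infty$ be the identity. The operators $P_M\otimes P_{M'}$ are contractions of $L^k(T^2)$ and converge strongly to the identity. By Hölder's inequality, for any words $\mathbf j,\mathbf l$ of length $k$,
$$\int_{T^2}\prod_{a=1}^k(P_M\otimes P_{M'})R^N_{j_al_a}\longrightarrow\int_{T^2}\prod_{a=1}^kR^\infty_{j_al_a}\qquad(M,M',N\to\infty).\tag{11}$$
Here any of $M,M',N$ may equal $\infty$. We now make three comparisons.

**(a) Averaging changes $F$ little.** Expand $E|F_{\mathbf j}(Y^N)-F_{\mathbf j}(P_MY^N)|^2$ into four expectations. By (6) and (11), all four have the same limit, and they cancel. Hence
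$$\|F(Y^N)-F(P_MY^N)\|_2\to0\qquad(M,N\to\infty).$$

**(b) For fixed $M$, the problem is finite dimensional.** Let $e_{M,t}=M^\nu\hat1_Q$, where $Q$ is the cube of the partition that contains $t$, and put $W^M_j(t)=I_j(e_{M,t})$. By (10) and Corollary 2, $W^M$ is a real Gaussian step field with covariance $(P_M\otimes P_M)R^\infty$.

Both $P_MY^N$ and $W^M$ are centred Gaussian vectors of dimension $dM^\nu$, and the covariance of the first converges to that of the second. Since $F$ is a polynomial in the vector and its covariance,
$$F(P_MY^N)\to F(W^M)\quad\text{in distribution as }N\to\infty.$$

**(c) The limits converge to $S_0$.** By (7),
$$F_{\mathbf j}(W^M)=I_{\mathbf j}(K_M),\qquad K_M(x)=\int_T\prod_{a=1}^ke_{M,t}(x_a)\,dt.$$
By (10), the inner product of $K_M$ and $K_{M'}$ in $\mathcal L_{\mathbf j}$ is the left side of (11) with $\mathbf l=\mathbf j$ and $N=\infty$. It converges as $M,M'\to\infty$, so $(K_M)$ is a Cauchy sequence.

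Also $e_{M,t}(x)\to e^{i(t,x)}$ boundedly, so $K_M\to K$ pointwise. Therefore $K\in\mathcal K_{\mathbf j}$ and $K_M\to K$ in norm. Hence $F(W^M)\to S_0$ in $L^2(P)$.

Finally, let $\Phi$ be bounded and $1$-Lipschitz. By (b),
$$\limsup_N|E\Phi(S_N)-E\Phi(S_0)|\le\limsup_N\|F(Y^N)-F(P_MY^N)\|_2+\|F(W^M)-S_0\|_2.$$
The right side tends to zero as $M\to\infty$, by (a) and (c). This proves Theorem 3. ∎
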